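\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\ov}{\overline}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\avol}{\widehat{\operatorname{vol}}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
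\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}

\title{Volumes and local heights over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the integral of the local heights of a projective variety over a finitely generated field of characteristic zero is the second coefficient in the asymptotic expansion of an arithmetic volume. This holds for every big polarization of the field, every big line bundle on the variety and every adelic metric. For nef data it reduces to the formula of Burgos Gil, Philippon and Sombra for Moriwaki's height. We also determine the expansion when the polarization is not big.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Mor}, Moriwaki defined heights over a finitely generated extension $\K$ of $\Q$ by means of arithmetic intersection numbers. Let $b$ be the transcendence degree of $\K$, let $\pi\colon X\to\Spec(\K)$ be a projective variety of dimension $d$, and set $n=b+d+1$. Given a nef Hermitian line bundle $\ov H$ on a model of $\K$ and a semipositive one $\ov L$ on a model of $X$, the height of $X$ is $\ov L^{d+1}\cdot\pi^*\ov H^b$. Gubler \cite{Gub} attached to $\ov H$ a measured set of places $(\fM,\mu)$ of $\K$. Burgos Gil, Philippon and Sombra \cite[Theorem 2.4]{BPS} then proved the formula
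\begin{equation}\label{eq:BPS}
\ov L^{d+1}\cdot\pi^*\ov H^b=\int_{\fM}\h_{\ov L_w}(X;s_0,\dots,s_d)\dd\mu(w),
\end{equation}
together with its multilinear version. The integrand is the local height at $w$ with respect to rational sections $s_i$ of $L$ that meet properly.

Gubler and Hertel \cite{GH} extended \eqref{eq:BPS} to adelic metrics over global fields. Chen and Moriwaki placed it in the theory of adelic curves \cite[Proposition 4.5.1]{CM21}, and Destic, Hultberg and Szachniewicz \cite{DHS} in that of globally valued fields. The Deligne pairing of Yuan and Zhang \cite{YZ} gives a version over quasi-projective bases. These results concern intersection numbers. The measure comes from a nef polarization, and the metric on $L$ is a quotient of semipositive ones.

In this paper we remove both positivity conditions. If $\ov L$ and $\ov H$ are nef, the arithmetic volume $\avol(\ov L+t\pi^*\ov H)$ is a polynomial in $t\ge0$, and its coefficient of degree $b$ is $\binom nb$ times the left-hand side of \eqref{eq:BPS}. In general this volume is not a polynomial. We show that it still has a second coefficient, given by an integral of local heights.

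Throughout, $X$ is normal and geometrically integral, $d\ge1$, and adelic line bundles are those of \cite{YZ} over $\Z$. A big adelic line bundle $\ov H$ on $\Spec(\K)$ has an associated measured set of places (Proposition \ref{prop:measure}). In the situation of \eqref{eq:BPS} one can take Gubler's.

\begin{mainthm}\label{thm:A}
Let $\ov H$ be a big adelic line bundle on $\Spec(\K)$, let $(\fM,\mu)$ be an associated measured set of places, and let $L$ be a big line bundle on $X$. There are nonzero elements $\omega_m\in\det H^0(X,mL)$, indexed by the multiples $m$ of a fixed integer, with the following properties for every adelic metric on $L$.
\begin{enumerate}
\item Let $\|\cdot\|_w$ be the determinant of the supremum norm at $w$. The functions
\[
\lambda_m(w)=-\frac{(d+1)!}{m^{d+1}}\log\|\omega_m\|_w
\]
converge in $L^1(\mu)$ to a function $\lambda$.
\item As $t\to\infty$,
\[
\avol(\ov L+t\pi^*\ov H)=\binom nd\vol(L)\avol(\ov H)\,t^{b+1}+\binom nb\Big(\int_{\fM}\lambda\dd\mu\Big)t^b+o(t^b).
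\]
\item If $L$ is semiample and $s_0,\dots,s_d$ meet properly, the $\omega_m$ can be chosen so that $\lambda(w)$ is the supremum of the local heights $\h_{(L,\|\cdot\|')}(X;s_0,\dots,s_d)$ over the semipositive $w$-adic metrics $\|\cdot\|'$ that dominate the given one. In particular, $\lambda(w)$ is the usual local height when the given metric is semipositive at $w$.
\end{enumerate}
\end{mainthm}

Here a metric is semipositive if it is a uniform limit of Fubini--Study metrics. For ample $L$ this is the usual notion \cite[\S~7]{BE}. The sequence $(\omega_m)$ plays the role of the sections $s_i$. By the product formula, the integral of $\lambda$ does not depend on it, and is the $\chi$-volume of \cite{CM20} computed along the chosen integers $m$.

The remaining cases are treated in Theorem \ref{thm:boundary}, so that $\avol(\ov L+t\pi^*\ov H)$ is determined up to $o(t^b)$ for all $\ov L$ and $\ov H$. In \S~\ref{sec:toric} we apply Theorem \ref{thm:A} to toric varieties with arbitrary toric metrics.

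The analogue of Theorem \ref{thm:A} for $d=0$ is Chen's differentiability of the arithmetic volume \cite{Che11}, extended to adelic line bundles by Biswas \cite{Bis}. For $b=0$, these volumes are described by the concave transform of Boucksom and Chen \cite{BC}. For finitely generated section rings, the convergence of $\int\lambda_m\dd\mu$ is due to Chen and Moriwaki \cite[\S~3.2]{CM22}. For complex fibrations, Finski \cite{Fin} has bounded volumes in terms of the slopes of direct images.

The proof takes \eqref{eq:BPS} for Fubini--Study metrics as an input. For semiample $L$ we combine Yuan's arithmetic Siu inequality \cite{Yua08} with the Hodge index inequality, in the spirit of \cite{BFJ,Che11}. Fujita approximation alone does not give the big case, because it introduces an error of order $t^{b+1}$. The main new ingredient is Proposition \ref{prop:tail}, which shows that the sections of size at most $rm$ span all of $H^0(X,mL)$ except for a proportion $O(r^{-1-1/d})$. Siegel's lemma alone gives $O(r^{-1})$, which is not summable.

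\section{Fields with product formula from big line bundles}\label{sec:fields}

In this section we recall the facts on adelic line bundles that we need, and construct the measured set of places.

Let $\E$ be a finitely generated extension of $\Q$ of transcendence degree $\nu-1$. Let $M(\E)$ be the set of its absolute values that are non-Archimedean or extend the usual one of $\Q$, and $\iota$ the indicator function of the Archimedean ones. An arithmetic $\Q$-Cartier divisor with continuous Green function, on a projective model of $\E$ over $\Z$, defines the function $-\log\|1\|$ on $M(\E)$. We call it a \emph{model function}.

In the same way, an adelic divisor on $\Spec(\E)$ defines an \emph{adelic function} $g$ \cite[Chapters 2 and 3]{YZ}. There is then a model function $g_0$ such that, for every $\epsilon>0$, $g$ is within $\epsilon g_0$ of a model function. Adelic functions form a real vector space, stable under maxima. An adelic line bundle with a nonzero rational section gives such a function.

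An \emph{FS function} is one of the form $\frac1k\log\max_i|a_i|$, with finitely many $a_i\in\E^\times$. It is \emph{principal} if there is only one $a_i$. FS functions are nef model functions, and they are stable under sums and maxima. Their differences are the \emph{lattice functions}, which form a countable $\Q$-vector space.

Put $\widehat h^0(g)=\log\#\{a\in\E\mid\log|a|\le g\}$. We use the following results, see \cite[\S\S~4.1 and 5.2]{YZ} and \cite{Yua08,Yua09,Che10}.

\begin{itemize}
\item The product $g\,\psi_2\cdots\psi_\nu$ of an adelic function with nef ones is multilinear. It vanishes if $g$ is principal, and it is nonnegative if $g\ge0$ or $g$ is nef.
\item The limit $\avol(g)=\lim_m\nu!\,m^{-\nu}\,\widehat h^0(mg)$ exists. It is homogeneous, continuous on finite-dimensional subspaces, and unchanged by adding principal functions. One calls $g$ \emph{big} if $\avol(g)>0$. In that case $\avol(g)$ is the supremum of $\alpha^\nu$ over the arithmetically ample model functions $\alpha\le g$ (Fujita approximation).
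\item For nef $\psi$ and $\theta$ we have $\avol(\psi)=\psi^\nu$, and the Siu and Hodge inequalities
\begin{equation}\label{eq:SH}
\avol(\psi-\theta)\ge\psi^\nu-\nu\,\psi^{\nu-1}\theta,\qquad(\psi^{\nu-1}\theta)^\nu\ge(\psi^\nu)^{\nu-1}\,\theta^\nu.
\end{equation}
\end{itemize}

\begin{lem}\label{lem:FS}
Let $g$ be an adelic function.
\begin{enumerate}
\item There is an FS function $g_0\ge|g|$ such that, for every $\epsilon>0$, $g$ is within $\epsilon g_0$ of a lattice function.
\item If $g$ is big, then $\avol(g)$ is the supremum of $\theta^\nu$ over the FS functions $\theta\le g$.
\end{enumerate}
\end{lem}

\begin{proof}
The absolute value of a lattice function is bounded by an FS function. So for (1) it suffices to approximate a model function within $\epsilon\iota$. A Cartier divisor on a model $\cX\subset\PP^N_\Z$ is a difference of very ample ones. We may therefore assume that $g=u\iota$, with $u$ continuous on $\cX(\C)$ and invariant under conjugation.

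The lattice functions of this form are a $\Q$-vector space stable under maxima. They include $\log^+|2|$ and $\log^+(|P|/\max_i|x_i|^{\deg P})$ for every integral form $P$, so they separate nonconjugate points. The Stone--Weierstrass theorem gives (1).

For (2), choose $\epsilon>0$ and an ample model function $\alpha\le g-2\epsilon\iota$ with $\alpha^\nu$ close to $\avol(g)$. For $k$ large and divisible, the line bundle of $k\alpha$ is globally generated, and its sections have a $\Z$-basis of norm at most $1$ \cite{Zha}. By positivity of the metric, each complex point admits a real section of supremum norm at most $\e^{k\epsilon}$ whose norm at that point is at least $\e^{k\epsilon/2}$. Rounding to an integral section causes an error polynomial in $k$. Hence the FS function $\theta$ defined by all the small sections of $k(\alpha+2\epsilon\iota)$ satisfies $\alpha\le\theta\le g$.
\end{proof}

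Now let $\eta$ be a big adelic function on $\K$. The FS functions $\zeta\le\eta$ form a directed set, and we write $\zeta\to\eta$ for the limit along it. Thus $\zeta^{b+1}\to\avol(\eta)$. If $\gamma$ is an FS function, then $\gamma\zeta^b$ is increasing and bounded. By Lemma \ref{lem:FS}(1), the \emph{positive intersection product}
\[
\deg_\eta(\gamma)=\lim_{\zeta\to\eta}\gamma\,\zeta^b
\]
therefore exists for every adelic function $\gamma$.

We call $\eta$ \emph{pseudo-effective} if $\eta+\epsilon\gamma_0$ is big for all $\epsilon>0$, where $\gamma_0\ge0$ is a big FS function. If such an $\eta$ is not big, then $\zeta\to\eta$ will mean that first $\zeta\to\eta+\epsilon\gamma_0$ and then $\epsilon\to0$. The formula above again defines $\deg_\eta$, since the second limit is decreasing on FS functions. The choice of $\gamma_0$ is irrelevant because, up to a principal function, every adelic function is bounded above by a multiple of a given big one.

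The next lemma is known in essence \cite{Che11,Bis}.

\begin{lem}\label{lem:orth}
Let $\eta$ be pseudo-effective. Then $\deg_\eta(\eta)=\avol(\eta)$. If $\eta$ is nef, then $\deg_\eta(\gamma)=\gamma\eta^b$ for all $\gamma$.
\end{lem}

\begin{proof}
By passing to the limit, we may assume that $\beta=\avol(\eta)>0$. For a lattice function $\gamma$ and $0<s\le1$, Siu's inequality gives
\begin{equation}\label{eq:base}
\avol(\zeta+s\gamma)\ge\zeta^{b+1}+(b+1)s\,\gamma\zeta^b-Cs^2,
\end{equation}
where $C$ depends only on $\gamma$ and on an upper bound for $\zeta$. Hence $\avol(\eta+s\gamma)\ge\beta+(b+1)s\deg_\eta(\gamma)-Cs^2$.

If $\gamma\le\eta$, the left-hand side is at most $(1+s)^{b+1}\beta$, so $\deg_\eta(\gamma)\le\beta$. Thus $\deg_\eta(\eta)\le\beta$, and the converse follows from $\eta\zeta^b\ge\zeta^{b+1}$. If $\eta$ is nef, then Lemma \ref{lem:FS}(2) and the Hodge inequality give $\avol(\eta+s\gamma)\le\beta^{-b}(\beta+s\gamma\eta^b)^{b+1}$ for small $s$. So $\deg_\eta(\gamma)\le\gamma\eta^b$, and the same holds for $-\gamma$.
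\end{proof}

Let $\fM\subset M(\K)$ be the set of nontrivial absolute values, with the $\sigma$-algebra generated by the functions $\log|a|$, $a\in\K^\times$.

\begin{prop}\label{prop:measure}
Let $\eta$ be pseudo-effective. There is a measure $\mu$ on $\fM$ such that every adelic function $\gamma$ is integrable and $\int\gamma\dd\mu=\deg_\eta(\gamma)$. In particular, the product formula holds.
\end{prop}

\begin{proof}
On a countable field, a positive linear form on lattice functions that vanishes on the principal ones is given by integration over a measured family of absolute values \cite[Corollary 1.3]{BDHS}. Apply this to $\deg_\eta$. Discard the trivial absolute value, and normalize the Archimedean ones by moving their exponents into the measure. The formula extends to adelic functions by Lemma \ref{lem:FS}(1).
\end{proof}

Any such $(\fM,\mu)$ is said to be \emph{associated} to $\eta$. For nef model functions, Gubler's measure is an example by \cite[Proposition 3.2.2]{Mor}. From now on, $\eta$ represents $\ov H$ and $\mu$ is associated to it.

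Set $\F=\K(X)$. We view functions on $M(\K)$ as functions on $M(\F)$. By the projection formula, a product on $\F$ with $b+1$ factors from $\K$ equals their product times the geometric intersection number over $\K$ of the other $d$ factors. It vanishes if more than $b+1$ factors come from $\K$.

We write $\phi=\psi-\gamma$ only when $\psi$ is an FS function on $\F$ and $\gamma$ is an FS function on $\K$. Such a $\phi$ defines semipositive metrics on a semiample $\Q$-line bundle over a birational model of $X$. Let $\deg(\psi)$ be the degree of this bundle, and $\h_{\phi,w}$ the local height at $w$ with respect to $d+1$ sections that meet properly. Changing the sections adds a principal function of $w$.

The function $w\mapsto\h_{\phi,w}$ is the adelic function of the Deligne pairing, and its product with $\zeta^b$ equals $\phi^{d+1}\zeta^b$ \cite[Theorem 4.1.3 and \S~4.6]{YZ}. This is the form in which we use \eqref{eq:BPS}. It gives
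\begin{equation}\label{eq:height}
\h(\phi):=\int_{\fM}\h_{\phi,w}\dd\mu(w)=\lim_{\zeta\to\eta}\phi^{d+1}\zeta^b=\h(\psi)-(d+1)\deg(\psi)\deg_\eta(\gamma).
\end{equation}

\section{Norms on spaces of sections}\label{sec:norms}

In this section we estimate supremum norms uniformly over the places of $\K$.

Write $L=\cO(D)$ and let $g=-\log\|1\|$ be the adelic function on $\F$ given by $\ov L$. We call it a \emph{Green function} of $D$. Since $X$ is projective, $g$ is approximated, within arbitrarily small multiples of an FS function on $\K$, by model functions on models of $(X,D)$. Two Green functions of $D$ differ by at most an FS function on $\K$. Our statements are homogeneous and $L$ is big, so we may assume that $D$ is effective.

Set $V_m=H^0(X,mD)\subset\F$, an increasing sequence of spaces. For $f\in V_m$ put
\[
\|f\|_{mg,w}=\sup_{v\mid w}|f|_v\,\e^{-mg(v)}.
\]
This is the supremum norm on $X_w^{\rm an}$, where the absolute values of $\F$ above $w$ are dense. An inequality written without $w$ holds for all $w$. Thus $\widehat h^0(m(g+t\eta))$ counts the $f\in V_m$ with $\log\|f\|_{mg}\le mt\eta$.

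Choose a very ample divisor $A$ such that $A-D$ is effective and very ample. Choose $x_1,\dots,x_d\in H^0(A)$ such that the sections $1,x_1,\dots,x_d$ have no common zero. They define a finite map $X\to\PP^d$, and $R=\bigcup_mH^0(mA)$ is the integral closure of $\K[x]$ in $\F$. Write $|x|=\max_i|x_i|$ and, for $f\in R$,
\[
|f|^\circ_w=\sup\{|f|_v\ :\ v\mid w,\ |x|_v\le1\}.
\]
This norm is submultiplicative. By the Gauss norm or Cauchy's inequality, each coefficient $c$ of the polynomial $\Tr_{\F/\K(x)}(f)$ satisfies
\begin{equation}\label{eq:trace}
\log|c|\le\log|f|^\circ+\iota\log[\F:\K(x)].
\end{equation}

\begin{lem}\label{lem:unif}
There is an FS function $\gamma_0\ge\iota$ on $\K$ such that, for all $m\ge1$:
\begin{enumerate}
\item for $0\ne f\in V_m$, the function $\log\|f\|_{mg}$ is within $m\gamma_0$ of $\log|f|^\circ$, and also of some FS function on $\K$;
\item $H^0(mA)$ has a basis $(e_i)$ with $\log|e_i|^\circ\le m\gamma_0$;
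\item each of the subspaces $0,V_1,\dots,V_m$ of $H^0(mA)$ is the common kernel of linear forms $\ell$ with $\log|\ell(f)|\le\log|f|^\circ+m\gamma_0$ for all $f$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\ne f\in H^0(mA)$, the $j$-th coefficient $c_j$ of its characteristic polynomial over $\K(x)$ is a polynomial of degree at most $jm$. The usual bounds between roots and coefficients give $\log|f|^\circ=\max_j\frac1j\log|c_j|^\circ+O(\iota)$. So $\log|f|^\circ$ is within $O(m)\iota$ of an FS function made from the coefficients of the $c_j$. The maximum principle for the $c_j$ also gives
\begin{equation}\label{eq:max}
\log|f|\le\log|f|^\circ+m\log^+|x|+O(\iota)\quad\text{on }M(\F).
\end{equation}

Let $(z_i)$ be a basis of $H^0(A-D)$ containing $1$. For (1) we may take $g=\log^+|x|-\log\max_i|z_i|$. Then $g\le0$ where $|x|\le1$, so $|f|^\circ\le\|f\|_{mg}$. The opposite bound follows by applying \eqref{eq:max} to $fz_i^m\in H^0(mA)$. Statement (2) holds because the section ring of $A$ is finitely generated.

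For (3), note that $f\in V_{m'}$ if and only if $fz_i^{m'}\in H^0(m'A)$ for all $i$. Consider the local ring of $\PP^d$ along the hyperplane at infinity. Its integral closure in $\F$ is free over it. Let $(y_j)$ be dual to a basis for the trace form, and choose $0\ne q\in\K[x]$ with $qy_j\in R$. Then $f\in V_{m'}$ if and only if the coefficients of degree greater than $m'+\deg q$ of all the polynomials $\Tr(fz_i^{m'}qy_j)$ vanish. Likewise, $f=0$ if and only if all the coefficients of the $\Tr(fqy_j)$ vanish. These linear forms are bounded as required by \eqref{eq:trace}.
\end{proof}

Apply (1) to the sections that define an FS function $\theta\le g+t\eta$ on $\F$. We obtain an FS function $\xi$ on $\K$ with
\begin{equation}\label{eq:xi}
\xi\le t\eta+\gamma_0\qquad\text{and}\qquad\theta\le g+\gamma_0+\xi.
\end{equation}

\begin{lem}\label{lem:usc}
For $0\ne f\in V_m$ and $w\in\fM$, the number $\log\|f\|_{mg,w}$ is the infimum of $\gamma(w)$ over the lattice functions $\gamma\ge\log\|f\|_{mg}$ on $\K$.
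\end{lem}

\begin{proof}
By approximation we may assume that $g$ is a model function, and it is enough to find model functions $\gamma$. Choose a principal function $c$ with $c(w)$ slightly larger than $\log\|f\|_{mg,w}$. The model function $u=\max(0,\log|f|-mg-c)$ vanishes above $w$. It is given by an effective $\Q$-Cartier divisor $\cE$ on a projective model $\cX$ of $\F$. By the flattening theorem, we may assume that $\cX$ is flat over a model $\cB$ of $\K$.

The divisor $\cE$ does not dominate $\cB$. Choose an effective Cartier divisor $\cR$ on $\cB$ whose pull-back is at least $\cE$. With a large enough Green function, it defines a model function $\rho\ge u$.

If $w$ is non-Archimedean, flatness implies that every point of $\cX$ above the centre of $w$ is the reduction of an analytic point above $w$. Hence $\cE$ misses that fibre, and we can choose $\cR$ away from the centre. Then $\rho(w)=0$. If $w$ is Archimedean, properness shows that $u\le\epsilon$ above a neighbourhood of $w$ in $\cB(\C)$. We can then modify $\rho$ near $w$ and its conjugate so that $\rho\ge u$ and $\rho(w)\le\epsilon$. In both cases take $\gamma=c+\rho$.
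\end{proof}

In particular these norms are measurable in $w$. On the determinant of an $N$-dimensional subquotient of $V_m$, we put $\|\omega\|=\inf\prod_i\|e_i\|$, the infimum being over all decompositions $\omega=e_1\wedge\dots\wedge e_N$. This is measurable too, since $\K$ is countable. Its logarithm is additive in exact sequences up to $O(N\log N)\iota$, see \cite[\S~2]{BE}.

\begin{lem}\label{lem:det}
Suppose that such a subquotient has a basis $(e_i)$ with $\log\|e_i\|\le\gamma_i$, and that its dual has a basis $(\ell_i)$ with $\log\|\ell_i\|\le\gamma_i'$. If the $\gamma_i,\gamma_i'$ are nonnegative and integrable, then
\[
\int\big|\log\|e_1\wedge\dots\wedge e_N\|\big|\dd\mu\le\int\Big(\sum_i(2\gamma_i+\gamma_i')+\iota\log N!\Big)\dd\mu.
\]
\end{lem}

\begin{proof}
Put $u=\log\|e_1\wedge\dots\wedge e_N\|$ and $a=\det(\ell_i(e_j))\in\K^\times$. Then
\[
\log|a|-\sum\gamma_i'-\iota\log N!\le u\le\sum\gamma_i.
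\]
Now use $|u|=2\max(u,0)-u$ and the product formula.
\end{proof}

Finally we recall two local results of Boucksom and Eriksson \cite[\S~9 and Theorem A]{BE}, which go back to \cite{BB,CMac}. For continuous Green functions $g,g'$ of $D$ at $w$ and any nonzero $\omega_m\in\det V_m$, the limit
\[
\vol_w(g,g')=\lim_m\frac{(d+1)!}{m^{d+1}}\log\frac{\|\omega_m\|_{mg',w}}{\|\omega_m\|_{mg,w}}
\]
exists. If $D$ is ample and both metrics are semipositive, it is the difference of their local heights. This also holds when $D$ is big and base point free, because semipositive metrics descend to the ample model. For adelic $g$ and $g'$, dominated convergence gives
\begin{equation}\label{eq:change}
\lambda_m(g)-\lambda_m(g')\longrightarrow\big(w\mapsto\vol_w(g,g')\big)\quad\text{in }L^1(\mu).
\end{equation}
So a sequence $(\omega_m)$ that satisfies Theorem \ref{thm:A}(1) for one metric does so for all of them.

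\section{Semiample line bundles}\label{sec:semiample}

In this section we prove Theorem \ref{thm:A} for semiample $L$. We begin with two inequalities that will also be used in \S~\ref{sec:boundary}.

Fix $\phi=\psi-\gamma$. Let $t\ge1$, let $\zeta$ be an FS function on $\K$ bounded above by a fixed adelic function, and put $P=\psi+t\zeta$. The projection formula and the identity $n\binom{n-1}{b}=(d+1)\binom nb$ give
\begin{equation}\label{eq:expand}
P^n-n\gamma P^{n-1}=\binom nd\deg(\psi)\,\zeta^{b+1}t^{b+1}+\binom nb\phi^{d+1}\zeta^b\,t^b+O(t^{b-1}),
\end{equation}
uniformly in $\zeta$. By Siu's inequality,
\begin{equation}\label{eq:lower}
\avol(\phi+t\zeta)\ge P^n-n\gamma P^{n-1}.
\end{equation}
If $P^n>0$ and $\theta\le\phi+t\zeta+y$, with $\theta$ an FS function and $y$ adelic, the Hodge inequality gives
\begin{equation}\label{eq:upper}
\theta^n\le P^n\Big(1+\frac{(y-\gamma)P^{n-1}}{P^n}\Big)^n,
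\end{equation}
and the expression in parentheses is nonnegative.

\begin{prop}\label{prop:semiample}
Theorem \ref{thm:A} holds for semiample $L$. If $D$ is base point free, then $m$ can run over all positive integers.
\end{prop}

\begin{proof}
We may assume that $D$ is base point free. Put $\beta=\avol(\eta)$.

\emph{Step 1: construction of $\omega_m$.} Take general $f_0,\dots,f_d\in V_1$ and put $\phi_0=\log\max_i|f_i|$. This is the pull-back of the canonical metric of $\PP^d$, so its local heights with respect to the $f_i$ vanish.

The ring $\bigoplus V_m$ is a finite module over $\K[f_0,\dots,f_d]$. Hence $V_m$ has a basis of products of monomials in the $f_i$ by finitely many fixed sections. Let $\omega_m$ be the wedge product of this basis. The logarithms of the norms of its elements for $m\phi_0$ are bounded above by an adelic function independent of $m$.

The same is true for a basis of the dual space. Indeed, fix $m'$ such that $V_{m'}$ spans $\F$ over $\K(f_1/f_0,\dots,f_d/f_0)$. For $y$ in a basis of $V_{m'}$, the trace of $fy/f_0^{m+m'}$ to this field is a polynomial. Its coefficients are linear forms in $f\in V_m$ with no common kernel, and they are bounded as in \eqref{eq:trace}.

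Lemma \ref{lem:det} now shows that $\lambda_m(\phi_0)\to0$ in $L^1(\mu)$. By \eqref{eq:change}, statement (1) holds with $\lambda(w)=\vol_w(g,\phi_0)$.

\emph{Step 2: approximation from below.} Let $\cF$ be the set of functions $\phi=\psi-\gamma\le g$ such that $\psi$ is defined by sections of a multiple of $D$ without common zero. It is nonempty, countable and stable under maxima. Choose an increasing cofinal sequence $(\phi_j)_{j\ge1}$. If $\phi\in\cF$ and $\gamma'\ge\log\|f\|_{mg}$ is a lattice function, then $\max(\phi,(\log|f|-\gamma')/m)\in\cF$. So, by Lemma \ref{lem:usc}, the norms $\|\cdot\|_{m\phi_j,w}$ decrease to $\|\cdot\|_{mg,w}$ on $V_m$, and by density on $V_m\otimes\K_w$.

We claim that $\vol_w(g,\phi_j)\to0$. We use Chebyshev transforms \cite{WN,CMac}; compare \cite{Reb}. After a finite extension of $\K_w$, to which we extend the norms by tensor product, choose local coordinates and a frame of $L$ at a smooth rational point. Let $\Delta$ be the resulting Okounkov body. Let $F(m,a)$ be the infimum of $\log\|f\|_{mg,w}$ over the sections with leading exponent $a$ and leading coefficient $1$, and define $F_j$ likewise for $\phi_j$.

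These functions are subadditive, and they are bounded below by $-Cm$ by Cauchy's inequalities. Hence $F(m,a)/m\to c(y)$ when $m\to\infty$ and $a/m$ tends to an interior point $y$ of $\Delta$, where $c$ is convex \cite[\S~3]{WN}. At rational points, $c(y)=\inf_mF(m,my)/m$. The same holds for $F_j$ with a function $c_j$, and exchanging the infima shows that $c_j$ decreases to $c$. The sum over $a$ of $F_j-F$ computes the logarithmic ratio of the determinant norms up to $o(m^{d+1})$, and $0\le F_j-F\le Cm$. Therefore $\vol_w(g,\phi_j)=(d+1)!\int_\Delta(c_j-c)\to0$.

It follows that $\h_{\phi_j,w}=\vol_w(\phi_j,\phi_0)$ increases to $\lambda(w)$. By monotonicity of $\vol_w$, every semipositive Green function below $g$ at $w$ has local height at most $\lambda(w)$. This proves (3) for the sections $f_i$. Other sections change the local heights by a principal function $c\log|a|$. We produce the same change in $\lambda$ by multiplying $\omega_m$ by $a^{-\lfloor cm^{d+1}/(d+1)!\rfloor}$. By monotone convergence,
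\[
I:=\int\lambda\dd\mu=\sup_{\phi\in\cF}\h(\phi).
\]

\emph{Step 3: the lower bound.} For $\phi\in\cF$ we have $\deg(\psi)=\vol(L)$. Let $\zeta\to\eta$ in \eqref{eq:expand} and \eqref{eq:lower}. By \eqref{eq:height}, this gives the lower bound in (2) with $\h(\phi)$ in place of $I$. Then take the supremum over $\phi$.

\emph{Step 4: the upper bound.} Fix $\epsilon>0$ and $\phi=\psi-\gamma\in\cF$ with $\h(\phi)\ge I-\epsilon$. Enlarge $\gamma_0$ so that $g-\phi\le\gamma_0$. After adding a principal function to $\eta$, we have $\gamma_0\le C\eta$ for an integer $C$. By continuity we may take $t$ rational.

Let $\theta\le g+t\eta$ be an FS function and let $\xi$ be as in \eqref{eq:xi}. Since $\xi/(t+C)\le\eta$, we eventually have $\xi\le(t+C)\zeta$ as $\zeta\to\eta$, and then $\theta\le\phi+t\zeta+3C\eta$. By Lemmas \ref{lem:FS} and \ref{lem:orth}, there is a lattice function $\gamma_t\ge t\eta$ with $\deg_\eta(\gamma_t)\le t\beta+\epsilon$. The function $\phi'=\max(\phi,\theta-\gamma_t)$ belongs to $\cF$, and
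\[
\theta\le\phi+t\zeta+y,\qquad\text{where }y=(\phi'-\phi)+\min(\gamma_t-t\zeta,\,3C\eta).
\]
Write $\phi'=\psi'-\gamma'$. Since $\phi'-\phi\ge0$ has trivial divisor over $\K$, the projection formula gives
\[
(\phi'^{\,d+1}-\phi^{d+1})\zeta^b=\sum_{i=0}^d(\phi'-\phi)\psi^i\psi'^{\,d-i}\zeta^b\ge(\phi'-\phi)\psi^d\zeta^b.
\]
As $\h(\phi')\le I$, we obtain
\[
\limsup_{\zeta\to\eta}y\,\psi^d\zeta^b\le\h(\phi')-\h(\phi)+\vol(L)\big(\deg_\eta(\gamma_t)-t\beta\big)\le(1+\vol(L))\epsilon.
\]

Expand $yP^{n-1}$ in powers of $t\zeta$. Since $0\le y\le4C\eta$, the terms of degree greater than $b$ vanish, and those of degree less than $b$ are $O(t^{b-1})$, uniformly in $\theta$ and $\zeta$. In particular $(y-\gamma)P^{n-1}=O(t^b)$, whereas eventually $P^n\ge\frac12\vol(L)\beta t^{b+1}$. So \eqref{eq:upper} gives
\[
\theta^n\le P^n-n\gamma P^{n-1}+n\binom{n-1}{b}t^b\,y\psi^d\zeta^b+O(t^{b-1}).
\]
Let $\zeta\to\eta$ and take the supremum over $\theta$. By \eqref{eq:expand} and Lemma \ref{lem:FS}(2), this is the upper bound in (2) with an additional term $C'\epsilon t^b$, where $C'$ depends only on $n$ and $\vol(L)$. Since $\epsilon$ is arbitrary, the result follows.
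\end{proof}

\section{Big line bundles}\label{sec:big}

In this section we bound the size of generators of $V_m$ and complete the proof of Theorem \ref{thm:A}.

We first make some reductions. A resolution of singularities changes neither the sections nor their norms, so we assume that $X$ is smooth. Fix an effective divisor $G\sim K_X+(d+1)A_0$ with $A_0$ very ample. Replacing $L$ by a multiple, we choose $D\ge G$. Adding a principal function to $\eta$, we assume that $\gamma_0\le C\eta$. Adding a multiple of $\eta$ to $g$ translates $t$ on both sides of the expansion, so we also assume that $g\ge0$. Lemma \ref{lem:unif} now holds with $C\eta$ in place of $\gamma_0$.

In this section, $C$ denotes varying constants that depend only on these data and on $\mu$. With $\beta=\avol(\eta)$, we have
\begin{equation}\label{eq:count}
\widehat h^0(\tau\eta)\sim\frac{\beta\,\tau^{b+1}}{(b+1)!}\qquad(\tau\to\infty).
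\end{equation}

We say that $f\in V_m$ is \emph{$r$-small} if $\log\|f\|_{mg}\le rm\eta$, and we denote by $V_m^r$ the $\K$-span of these elements. Since $\eta$ is big, every section has a nonzero multiple that is $r$-small for some $r$. For $r$ at least some $r_0$, the spaces $V_m^r$ form a graded linear series that contains $1$ in degree one and is birational in large degree. By \cite[Theorems 2.13 and 3.5]{LM}, the limit $\delta(r)=\lim_mm^{-d}\dim(V_m/V_m^r)$ then exists, and
\begin{equation}\label{eq:LM}
\delta(r)=\lim_{p\to\infty}\lim_{j\to\infty}(pj)^{-d}\dim\big(V_{pj}/(V_p^r)^j\big).
\end{equation}
Here $U^j$ denotes the span of the products of $j$ elements of $U$.

We will use the following remark twice. Let $X'\to X$ be a resolution of the base ideal of $V_p^r$, let $D'$ be the moving part of this linear system, and put $W_{pj}=H^0(X',jD')\subset V_{pj}$. The ring $\bigoplus_jW_{pj}$ is a finite module over $\bigoplus_j(V_p^r)^j$. Therefore
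\begin{equation}\label{eq:fg}
W_{pj}\text{ is spanned by $(r+1)$-small elements for all large }j.
\end{equation}

\begin{lem}\label{lem:sandwich}
There is a constant $C_1$ such that, for $k\ge1$ and $r\ge C_1k^d$, we have $V_{k+1}^r=V_{k+1}$ and $V_{kj}\subset V^r_{(k+1)j}$ for all large $j$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:unif}, $V_m$ is the kernel of a matrix with $O(m^d)$ columns, whose entries satisfy $\log|\ell_i(e_j)|\le Cm\eta$. By Cramer's rule, it is spanned by $Cm^d$-small elements. This gives the first assertion.

For the second we use the asymptotic multiplier ideals $\cJ_k=\cJ(\|kD\|)$, as in the proof of Fujita's theorem in \cite{DEL}. The base ideal of $|kjD|$ is contained in $\cJ_{kj}\subset\cJ_k^j$, and $\cJ_k(kD+G)$ is globally generated \cite[\S\S~11.1 and 11.2]{Laz}. Its sections lie in $V_{k+1}$ because $G\le D$. So every element of $V_{kj}$ is a section of the fractional ideal $(V_{k+1}\cO_X)^j$. Now apply \eqref{eq:fg} with $p=k+1$, and enlarge $C_1$.
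\end{proof}

\begin{prop}\label{prop:tail}
For $r\ge r_0$ we have $\delta(r)\le Cr^{-1-1/d}$.
\end{prop}

\begin{proof}
We may assume that $r$ is large. Let $k$ be the largest integer with $C_1(2k)^d\le r$. For large $j$, put $m=2kj$ and $\tau=rm/4$. We count the set
\[
S=\{f\in V_m\mid\log|f|^\circ\le\tau\eta\}
\]
in two ways. Write $N=\dim H^0(mA)$ and $h_\pm=\widehat h^0((\tau\pm Cm)\eta)$, with $C$ sufficiently large.

Consider the sums $\sum a_ie_i$ with $\log|a_i|\le(\tau-Cm)\eta$, where $(e_i)$ is the basis in Lemma \ref{lem:unif}(2). On these sums, each of the $N-\dim V_m$ independent equations of $V_m$ from Lemma \ref{lem:unif}(3) takes at most $\e^{h_+}$ values. The difference of two sums with the same values lies in $S$. By the pigeonhole principle,
\begin{equation}\label{eq:siegel}
\log\#S\ge Nh_--(N-\dim V_m)h_+.
\end{equation}

Next consider the flag $0\subset V_{kj}\subset V_{(k+1)j}\subset\dots\subset V_{2kj}$. The cardinality of $S$ is at most the product, over the steps $E\subset E'$ of this flag, of the cardinalities of the images of $(S-S)\cap E'$ in $E'/E$. By Lemma \ref{lem:unif}(1), the elements of $(S-S)\cap V_{ij}$ are $r$-small in $V_{ij}$ for $k\le i\le2k$. By Lemma \ref{lem:sandwich}, $V^r_{ij}$ contains $V_{(i-1)j}$ for $i>k$. The equations of $V_{(i-1)j}$ provide coordinates on $V_{ij}^r/V_{(i-1)j}$, and each of them takes at most $\e^{h_+}$ values on $S-S$. The first step is treated in the same way with the equations of $0$. Hence
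\[
\log\#S\le\Big(\dim V_m-\sum_{i=k+1}^{2k}\dim(V_{ij}/V_{ij}^r)\Big)h_+.
\]

Comparing with \eqref{eq:siegel}, the last sum is at most $N(1-h_-/h_+)$. Divide by $m^d$ and let $j\to\infty$. By \eqref{eq:count},
\[
2^{-d}k\,\delta(r)\le C\Big(1-\Big(\frac{r-4C}{r+4C}\Big)^{b+1}\Big)=O(1/r).
\]
Since $k$ has the order of $r^{1/d}$, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix a large integer $k$. Put $\kappa=k/(k+1)$ and $\varepsilon=k^{-1/(d+1)}$. The constants $C$ do not depend on $k$.

\emph{Step 1: a base point free approximation.} Choose an integer $r\ge\max(r_0,C_1k^d)$. By \eqref{eq:LM} and Proposition \ref{prop:tail}, there is a multiple $p$ of $k+1$ such that $V_p^r$ is birational and, for all large $j$,
\begin{equation}\label{eq:codim}
\dim\big(V_{pj}/(V_p^s)^j\big)\le Cs^{-1-1/d}(pj)^d\qquad(s=1,\dots,r).
\end{equation}
Define $X'$, $D'$ and $W_M$, for $M=pj$, as before \eqref{eq:fg}. Since $V_p^r$ contains $(V_{k+1})^{p/(k+1)}$, the proof of Lemma \ref{lem:sandwich} gives
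\[
V_{\kappa M}\subset W_M\subset V_M.
\]

Let $g''$ be a Green function of $D'$. Apply Lemma \ref{lem:unif}(1) on $X'$ to both $pD$ and $D'$, with the same $A$ and $x$. This gives an FS function $\gamma$ on $\K$ with $\log\|f\|_{jg''}\le\log\|f\|_{Mg}+j\gamma$ on $W_M$. So $g'=\min(pg,g''+\gamma)$ is a Green function of $D'$, and $\|\cdot\|_{jg'}=\|\cdot\|_{Mg}$ on $W_M$.

We apply Proposition \ref{prop:semiample} to $(D',g')$. It gives $\omega'_M\in\det W_M$ such that the functions $-(d+1)!\,M^{-d-1}\log\|\omega_M'\|_{Mg}$ converge in $L^1(\mu)$ to a function $\lambda^{(k)}$. With $I_k=\int\lambda^{(k)}\dd\mu$ and $v_k=\vol(D'/p)$, it also gives
\begin{equation}\label{eq:Phik}
\Phi_k(t):=\avol(g'/p+t\eta)=\binom nd\beta v_kt^{b+1}+\binom nbI_kt^b+o(t^b).
\end{equation}

\emph{Step 2: small complements.} For large $m$, let $M$ be the least multiple of $p$ with $\kappa M\ge m$. We consider the two inclusions $E\subset E'$ given by
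\[
V_m\subset W_M\qquad\text{and}\qquad W_M\subset V_M^T,
\]
where $T\ge r+1$ is a fixed integer. Smallness will refer to the level $M$. In both cases $\dim(E'/E)\le CM^d/k$, and $E'$ is spanned by $T$-small elements. By \eqref{eq:codim} and Proposition \ref{prop:tail}, for large $m$ and each integer $s\ge1$ the span of the $s$-small elements of $E'$ has codimension at most $Cs^{-1-1/d}M^d$.

Build a basis of $E'/E$ by taking as many $1$-small elements as possible, then as many $2$-small ones, and so on. We obtain $r_i$-small elements $u_i$, with integers $1\le r_i\le T$ and
\begin{equation}\label{eq:sum}
\sum_ir_i=\sum_{s\ge0}\#\{i\mid r_i>s\}\le CM^d\Big(\frac1k+\sum_{s\ge1}\min\Big(\frac1k,s^{-1-1/d}\Big)\Big)\le C\varepsilon M^d.
\end{equation}
The constant does not depend on $T$.

\emph{Step 3: convergence of the local heights.} Let $\rho_k(w)$ be the supremum of $\frac1m\log(\|f\|_{mg,w}/\|f\|_{m'g,w})$ over all $1\le m\le m'\le(1+2/k)m$ and $0\ne f\in V_m$. It is measurable, and $0\le\rho_k\le C\eta$ by Lemma \ref{lem:unif}(1).

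We claim that $\rho_k(w)\to0$ for each $w$. Given $\sigma>0$, there is a compact set $\Sigma\subset X_w^{\rm an}$, disjoint from $D$, such that
\[
\|f\|_{mg,w}\le\e^{\sigma m}\sup_\Sigma|f|\e^{-mg}\qquad\text{for all }m\text{ and }f\in V_m.
\]
If $w$ is non-Archimedean, take the Shilov points of a model metric close to $g$. If $w$ is Archimedean, every point is the centre of a disc whose boundary avoids $D$ and on which a local weight of the metric varies by less than $\sigma$. Small translates of this disc serve for the nearby points, and we conclude by the maximum principle and compactness. Thus $\rho_k(w)\le\sigma+\frac2k\max_\Sigma g$, which proves the claim. It follows that $\int\rho_k\dd\mu\to0$.

Use the first inclusion of Step 2 to define $\omega_m^{(k)}\in\det V_m$ by $\omega_M'=\omega_m^{(k)}\wedge\bigwedge_iu_i$. By Lemma \ref{lem:unif}, the dual of $W_M/V_m$ has a basis with $\log\|\ell_i\|\le CM\eta$. By Lemma \ref{lem:det} and \eqref{eq:sum}, the logarithm of the quotient norm of $\bigwedge_iu_i$ has $L^1$-norm at most $C\varepsilon M^{d+1}$. Hence the functions $\lambda_m^{(k)}$ attached to $\omega_m^{(k)}$ satisfy
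\[
\limsup_m\big\|\lambda_m^{(k)}-\kappa^{-d-1}\lambda^{(k)}\big\|_{L^1}\le\varepsilon_k:=C\Big(\varepsilon+\int\rho_k\dd\mu\Big).
\]

The differences $\lambda_m^{(k)}-\lambda_m^{(k')}$ are principal. So the functions $\kappa^{-d-1}\lambda^{(k)}$ for two indices $k,k'$ are at distance at most $\varepsilon_k+\varepsilon_{k'}$ modulo principal functions. Restrict $k$ to a sequence with $\sum\varepsilon_k<\infty$. As in the proof of Proposition \ref{prop:semiample}, we can add any principal function to $\lambda^{(k)}$ by rescaling the $\omega'_M$. We do this so that $\kappa^{-d-1}\lambda^{(k)}$ converges in $L^1(\mu)$ to a function $\lambda$. Then $\omega_m=\omega_m^{(k(m))}$ satisfies (1), provided that $k(m)$ tends to infinity slowly enough. Moreover $I_k\to I=\int\lambda\dd\mu$.

\emph{Step 4: the volume.} Put $v=\vol(L)$ and define $J(t)$ by
\[
\Phi(t):=\avol(g+t\eta)=\binom nd\beta v\,t^{b+1}+\binom nbJ(t)\,t^b.
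\]
Fix $t\ge r+1$ and take $T=\lfloor t\rfloor$ in Step 2. For either inclusion, consider the sums $f+\sum a_iu_i$, where $f\in E$ is $t$-small at level $M$ and $\log|a_i|\le(t-r_i)M\eta$. They are pairwise distinct, and they are $(t+o(1))$-small as $m\to\infty$. By \eqref{eq:count} and \eqref{eq:sum}, the logarithm of the number of choices of the $a_i$ is at least
\[
\frac{\beta M^{b+1}}{(b+1)!}\Big(t^{b+1}\dim(E'/E)-C\varepsilon t^bM^d\Big)+o(M^n).
\]
We multiply by $n!/M^n$ and let $m\to\infty$, using the continuity of $\Phi$ and $\Phi_k$.

For the first inclusion, $\|f\|_{Mg}\le\|f\|_{mg}$ on $V_m$ because $g\ge0$. We obtain
\[
\Phi_k(t)\ge\kappa^n\Phi(t/\kappa)+\binom nd\beta(v_k-\kappa^dv)t^{b+1}-C\varepsilon t^b.
\]
For the second one we obtain
\[
\Phi(t)\ge\Phi_k(t)+\binom nd\beta\big(v-v_k-d!\,\delta(T)\big)t^{b+1}-C\varepsilon t^b.
\]
By Proposition \ref{prop:tail}, $\delta(T)t^{b+1}=o(t^b)$. The other terms in $t^{b+1}$ cancel, and \eqref{eq:Phik} gives
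\[
I_k-C\varepsilon\le\liminf_{t\to\infty}J(t)\le\limsup_{t\to\infty}J(t)\le\kappa^{-d-1}(I_k+C\varepsilon).
\]
Letting $k\to\infty$, we conclude that $J(t)\to I$. This proves (2). Statement (3) is contained in Proposition \ref{prop:semiample}.
\end{proof}

\section{Polarizations of volume zero}\label{sec:boundary}

In this section we treat the remaining cases. They include the canonical polarization of $\Q(z_1,\dots,z_b)$. If $L$ is not big, then $\ov L+t\pi^*\ov H$ is never big, so we keep assuming that $L$ is big. The notation is that of \S~\ref{sec:norms}.

\begin{thm}\label{thm:boundary}
If $\ov H$ is not pseudo-effective, then $\avol(\ov L+t\pi^*\ov H)=0$ for large $t$. If $\ov H$ is pseudo-effective and not big, then
\[
\avol(\ov L+t\pi^*\ov H)=\binom nb\Big(\sup_\phi\int_{\fM}\h_{\phi,w}\dd\mu(w)\Big)t^b+o(t^b).
\]
The supremum is finite, and is taken over all $\phi=\psi-\gamma\le g$ with $\psi$ an FS function on $\K(X)$ and $\gamma$ an FS function on $\K$.
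\end{thm}

\begin{proof}
We take $\gamma_0$ big and $t$ rational, and put $\Phi(t)=\avol(g+t\eta)$. If $\Phi(t)>0$, then \eqref{eq:xi} shows that $\eta+2\gamma_0/t$ is big. This proves the first statement.

For the second, let $I$ be the supremum. Taking $\psi=0$ shows that $I\ge0$. By \eqref{eq:expand}, \eqref{eq:lower} and the continuity of the volume, $\liminf t^{-b}\Phi(t)\ge\binom nbI$. It remains to prove the upper bound.

\emph{Step 1: a first estimate.} Fix an FS function $\alpha\ge g+\gamma_0$. Write $\h_\epsilon$ for the height \eqref{eq:height} relative to $\eta+\epsilon\gamma_0$, so that $\h_\epsilon\to\h$ as $\epsilon\to0$. For $\theta$ and $\xi$ as in \eqref{eq:xi},
\[
\theta^n\le(\alpha+\xi)^n=\binom nd\deg(\alpha)\xi^{b+1}+\binom nb\alpha^{d+1}\xi^b+O(t^{b-1}).
\]
Here $\alpha^{d+1}\xi^b\le t^b\h_{1/t}(\alpha)$. Since $\xi-\gamma_0$ is not big, Siu's inequality gives
\[
\xi^{b+1}\le(b+1)\gamma_0\xi^b\le(b+1)t^b\deg_{\eta+\gamma_0/t}(\gamma_0).
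\]
Hence $\Phi(t)=O(t^b)$ and $I$ is finite. Moreover $\Phi(t)=o(t^b)$ if $\deg_\eta$ vanishes identically. We may therefore assume that $\deg_\eta(\gamma_0)>0$, and also that $\Phi(t_0)>0$ for some rational $t_0>0$.

\emph{Step 2: there are FS functions $\gamma\ge\eta$ with $\deg_\eta(\gamma)$ arbitrarily small.} Let $\sigma>0$ be rational. Since $\deg_\eta(\eta)=0$, there is a lattice function $\gamma'\ge\eta$ with $\deg_\eta(\sigma\gamma_0-\gamma')>0$. By \eqref{eq:base}, there is a rational $s>0$ such that $\zeta+s(\sigma\gamma_0-\gamma')$ is big for some $\zeta\le\eta+\epsilon\gamma_0$, for every small $\epsilon$. This big function dominates a principal function $c$. Then $\gamma=\sigma\gamma_0+(\zeta-c)/s$ is an FS function with $\gamma\ge\gamma'$ and $\deg_\eta(\gamma)\le(\sigma+\epsilon/s)\deg_\eta(\gamma_0)$.

\emph{Step 3: choice of $\phi$.} Let $I(\tau)$ be the supremum of $\h(\psi)$ over the functions $\psi-\gamma\le g$ with $\deg_\eta(\gamma)\le\tau$, and let $I'=\lim_{\tau\to0}I(\tau)$. Since $\deg(\psi)\le\vol(L)$, formula \eqref{eq:height} gives $I'\le I$.

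We also have $I'>0$. Indeed, take a big FS function $\psi\le g+t_0\eta$. By Step 2, $I'\ge\h(\psi)$. A multiple of $\psi$ dominates $\alpha+\gamma_0$ up to a principal function, and $\h(\alpha+\gamma_0)\ge(d+1)\deg(\alpha)\deg_\eta(\gamma_0)>0$. So $\h(\psi)>0$.

Given $0<\sigma<I'$, choose $\tau\le\sigma$ with $I(2\tau)\le I'+\sigma$. Then choose $\phi=\psi-\gamma\le g$ with $\deg_\eta(\gamma)\le\tau$ and $\h(\psi)\ge I'-\sigma$.

\emph{Step 4: the upper bound.} Let $\theta\le g+t\eta$ be an FS function and let $\xi$ be as in \eqref{eq:xi}. By Step 2, choose an FS function $\gamma_t\ge t\eta$ with $\deg_\eta(\gamma_t)\le\tau$. For $\zeta\le\eta+\epsilon\gamma_0$ with $\epsilon\le1/t$, put
\[
\psi'=\max(\psi+\gamma_t,\theta+\gamma),\qquad\zeta'=\max(\zeta,\xi/t),\qquad y=\max(0,\theta-\phi-t\zeta).
\]
Then $\h(\psi')\le I(2\tau)$ and $\zeta'\le\eta+\gamma_0/t$. We have two bounds, in which all the summands in parentheses are nonnegative:
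\[
y\le(\psi'-\psi-\gamma_t)+(\gamma_t+t\epsilon\gamma_0-t\zeta),\qquad y\le(\alpha-\phi)+t(\zeta'-\zeta).
\]
We estimate the terms $t^jy\,\psi^{n-1-j}\zeta^j$ of $yP^{n-1}$ as $\zeta\to\eta$, uniformly in $\theta$.

By the first bound,
\[
y\psi^d\zeta^b\le(\psi'^{\,d+1}-\psi^{d+1})\zeta^b+\vol(L)(\gamma_t+t\epsilon\gamma_0)\zeta^b,
\]
and the limit of the right-hand side is at most $(2+\vol(L))\sigma$. By the second bound, the terms with $j>b$ tend to zero because $\zeta^{b+1}\to0$, and those with $j\le b-2$ are $O(t^{b-1})$. The term with $j=b-1$ is at most $t^b(\zeta'^{\,b}-\zeta^b)\psi^{d+1}+O(t^{b-1})$. In the limit, this is at most $t^b(\h_{1/t}(\psi)-\h(\psi))+O(t^{b-1})=o(t^b)$.

Thus, in the limit, $yP^{n-1}\le(C'\sigma+o(1))t^b$ with $C'$ depending only on $n$ and $\vol(L)$, and $P^n=\binom nb\h(\psi)t^b+O(t^{b-1})$. Since $\gamma P^{n-1}\ge0$, inequality \eqref{eq:upper} and Lemma \ref{lem:FS}(2) give
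\[
\limsup_{t\to\infty}t^{-b}\Phi(t)\le\binom nb(I'+\sigma)\Big(1+\frac{C'\sigma}{I'-\sigma}\Big)^n.
\]
We conclude by letting $\sigma\to0$.
\end{proof}

\section{Toric varieties with arbitrary metrics}\label{sec:toric}

In this section we make Theorem \ref{thm:A} explicit in the toric case. Let $X$ be a projective toric variety over $\K$ with split torus, $D$ a big toric divisor and $\Delta$ its polytope. Suppose that the metric at each place $w$ is invariant under the compact torus. Then $-g$ induces a function $\psi_w$ on the real cocharacter space, which need not be concave. The \emph{roof function} is
\[
\vartheta_w(x)=\inf_u\big(\langle x,u\rangle-\psi_w(u)\big),\qquad x\in\Delta.
\]
We normalize the Lebesgue measure so that the character lattice has covolume one. The following statement corresponds to \cite[Corollary 3.1]{BPS}, without its nefness and semipositivity hypotheses.

\begin{cor}
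If $\ov H$ is big, then
\[
\frac{\avol(\ov L+t\pi^*\ov H)}{n!}=\vol(\Delta)\avol(\ov H)\frac{t^{b+1}}{(b+1)!}+\frac{t^b}{b!}\int_{\fM}\int_\Delta\vartheta_w(x)\dd x\dd\mu(w)+o(t^b).
\]
\end{cor}

\begin{proof}
The characters $\chi^a$, for the lattice points $a\in m\Delta$, form a basis of $V_m$, and $\log\|\chi^a\|_{mg,w}=-m\vartheta_w(a/m)$. By invariance, the norm of a linear combination of them is at least the norm of each of its terms. Hence
\[
-\log\Big\|\bigwedge_a\chi^a\Big\|_w=m\sum_a\vartheta_w(a/m)+O(m^d\log m)\,\iota(w).
\]
The canonical metric has roof function zero, so $|\vartheta_w|$ is bounded by an adelic function of $w$. By the product formula, we may compute $\int\lambda_m\dd\mu$ with this generator of $\det V_m$. The Riemann sums converge, and dominated convergence gives $\int\lambda\dd\mu=(d+1)!\int_{\fM}\int_\Delta\vartheta_w(x)\dd x\dd\mu(w)$. Since $\vol(L)=d!\vol(\Delta)$, the formula follows from Theorem \ref{thm:A}.
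\end{proof}

\end{document}
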